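# On Stability and Invariants for Matrix Semigroups

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the Stability Problem, a long-run form of Half-Space Reachability, and the computation of polynomial invariants. Our first main result is a procedure that decides stability, in any dimension, for every finite set of rational matrices whose maximal growth rate is attained along a sequence of linear factor complexity. No periodic extremal product is required. As a consequence, stability is decidable for any number of $2\times2$ matrices unless two extremal trajectories are tangent, and in particular for all non-overlapping sets. Our second main result is that the Zariski closure of a context-free set of rational matrices is computable. This yields all polynomial invariants of affine programs with recursion.

## 1 Introduction

Many questions about automata, programs and switched systems are questions about products of finitely many matrices. Colcombet, Ouaknine, Semukhin and Worrell [10] studied two of them, *Membership* and *Half-Space Reachability*. They proved both decidable for the Heisenberg groups, and the latter also for $\mathrm{GL}(2,\mathbb Z)$. Membership has since been shown undecidable for $2\times2$ integer matrices by Quartz, Shevchenko, De Sterck and Liu [27].

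We consider two problems that lie behind these. The *Stability Problem* asks whether all long products of the generators tend to zero, that is, whether their joint spectral radius $\rho$ is less than $1$. For nonnegative matrices it is a half-space problem: $\rho\ge1$ exactly when, for every $n$, some product $A$ of length $n$ satisfies $\mathbf 1^\top A\mathbf 1\ge1$. The *Invariant Problem* asks for all polynomial equations that hold on a given set of products. Such equations are the usual certificates of non-membership.

Blondel and Tsitsiklis [5] showed that $\rho\le1$ is undecidable, and the decidability of $\rho<1$ was posed as a problem in [4]. The difficulty is to recognise the critical case $\rho=1$. The classical method is to search for a product of spectral radius $1$. It succeeds for sets with the *finiteness property* of Lagarias and Wang [21], such as pairs of binary $2\times 2$ matrices [20]. That property fails already for real $2\times2$ matrices [7, 15, 18]. In those counterexamples the maximal growth is attained along Sturmian sequences, which are aperiodic but have linear complexity.

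Our first main result (Theorem 2) is that linear complexity is enough to decide stability. We neither prove nor assume the finiteness property. In place of a periodic product we use an iterated substitution, together with a semialgebraic set that keeps its iterates away from zero. This is a recurrent set in the sense of non-termination proofs [13].

To find such a set, we cut an extremal sequence into blocks at a geometric sequence of scales. The traces of the resulting products are rational points that converge at a rate comparable to their heights. A dimension count shows that the formal relations they satisfy come from algebraic ones, and a recurrence argument selects one substitution that preserves these relations. The dimension count adapts the auxiliary-function step of Mahler's method [25]; see [11] for a related statement about $S$-unit points. The preliminary reduction to matrices of nearly rank one follows ideas of Morris [23].

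In dimension two we prove linear complexity whenever extremal trajectories are never tangent (Proposition 11). This gives decidability for all non-overlapping sets, with any number of generators (Theorem 14). The geometric idea that extremal trajectories cannot cross is due to Bochi and Rams [6], who used it to prove zero entropy for such sets. We do not settle stability for planar sets with tangencies, nor Half-Space Reachability for arbitrary rational $2\times2$ matrices. In general, extremal sequences can have superlinear complexity [14].

Hrushovski, Ouaknine, Pouly and Worrell [17] solved the Invariant Problem for regular sets of products, and hence for affine programs without recursion. With recursion, invariants of a prescribed degree can be computed [24]. Ait El Manssour, Naraghi, Shirmohammadi and Worrell [1] solved the full problem for one-counter languages, proved it undecidable for indexed languages, and left the context-free case open. Our second main result (Theorem 18 and Corollary 19) settles that case, and more generally treats arbitrary multilinear operations. The algorithm is Newton iteration in the sense of [12]. Our contribution is the proof that it terminates, which uses rank arguments from the theory of linear semigroups [17, 26].

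## 2 Preliminaries

**Words.** For an infinite word $\xi$ over a finite alphabet $\Sigma$, write $\xi[s,t)=\xi_s\cdots\xi_{t-1}$. The *window* of radius $n$ at $t$ is $\xi\langle t,n\rangle=\xi[t-n,t+n)$. The word has *linear complexity* if the number $p(n)$ of its factors of length $n$ is $O(n)$.

A factor is *right special* if it has at least two one-letter extensions to the right. By a theorem of Cassaigne [8], linear complexity implies that $p(n+1)-p(n)$ is bounded, and hence so is the number of right special factors of each length. By compactness, every infinite language closed under factors contains all factors of some uniformly recurrent bi-infinite word.

**Products of matrices.** For a family $\mathcal A=(A_a)_{a\in\Sigma}$, write $A_w=A_{w_1}\cdots A_{w_n}$, and put
$$\rho(\mathcal A)=\inf_{n\ge1}\max_{|w|=n}\|A_w\|^{1/n}.$$
A sequence $\omega$ is *extremal* if $\limsup_n\|A_{\omega[0,n)}\|^{1/n}=\rho(\mathcal A)$. We use three standard facts [3, 19].

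- $\rho(\mathcal A)$ is the supremum of $r(A_w)^{1/|w|}$, where $r$ is the spectral radius.
- If $\mathcal A$ is irreducible over $\mathbb R$ and $\rho(\mathcal A)\le1$, its products are bounded.
- If the products are bounded, some norm on row vectors gives $\|A_a\|\le1$ for all $a$.

Fix such a norm, and give columns the dual norm. A *trajectory* over a bi-infinite word $\xi$ consists of unit rows $x_t$ and unit columns $y_t$ with
$$x_{t+1}=x_tA_{\xi_t},\qquad y_t=A_{\xi_t}y_{t+1},\qquad x_ty_t=1\qquad(t\in\mathbb Z).$$

**Lemma 1.** *If $\|A_u\|=1$ for all factors $u$ of $\xi$, there is a trajectory over $\xi$. If also $\|\wedge^2A_u\|=O(\theta^{|u|})$ for these factors, every trajectory over $\xi$ satisfies $A_{\xi[s,t)}=y_sx_t+O(\theta^{t-s})$.*

*Proof.* Choose unit vectors $x,y$ with $xA_{\xi[-n,n)}y=1$. Propagate them through the product and take a limit point as $n\to\infty$. This gives a trajectory.

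Let $u=\xi[s,t)$, let $v$ be a unit row, and put $w=v-(vy_s)x_s$. Then $v(A_u-y_sx_t)=wA_u$ and $wA_uy_t=0$. The bivector $x_t\wedge wA_u$ is the image of $x_s\wedge w$ under $\wedge^2A_u$, so it is $O(\theta^{|u|})$. Contracting it with $y_t$ gives $wA_u$. ∎

**Algebraic power series.** Let $\mathcal O\subset\mathbb Q[[z]]$, with $z=(z_1,\dots,z_N)$, be the ring of series that are algebraic over $\mathbb Q[z]$. Its elements converge near $0$ to semialgebraic functions. It is a Noetherian local ring with completion $\mathbb Q[[z]]$, so $I\mathbb Q[[z]]\cap\mathcal O=I$ for every ideal $I$ of $\mathcal O$. We write $\mathfrak m$ for maximal ideals and use two further facts.

- **(P1)** A prime ideal of $\mathcal O$ generates a prime ideal of $\mathbb Q[[z]]$. This follows from Artin approximation [2].
- **(P2)** In a complete Noetherian local ring, a decreasing sequence of ideals with zero intersection is eventually contained in each power $\mathfrak m^n$ (Chevalley [9]).

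**Decision problems.** All input matrices are rational.

- **The Stability Problem:** given $\mathcal A$, decide whether $\rho(\mathcal A)<1$.
- **The Invariant Problem:** given $\mathcal A$ and a language $K\subseteq\Sigma^*$, compute equations for the Zariski closure of $\{A_w:w\in K\}$.

## 3 The Stability Problem for Sequences of Linear Complexity

**Theorem 2.** *There is a procedure for the Stability Problem that never gives a wrong answer, and that halts whenever $\rho(\mathcal A)\ne1$ or $\mathcal A$ has an extremal sequence of linear complexity.*

A substitution $\sigma$ on $\{1,\dots,r\}$ acts on $r$-tuples of matrices by $(\sigma X)_i=X_{\sigma(i)}$.

**Definition 3.** A *certificate* for $\mathcal A$ consists of nonempty words $w_1,\dots,w_r$, a substitution $\sigma$ whose images have length at least $2$, and a semialgebraic set $\mathcal S$ of $r$-tuples of real matrices such that
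$$(A_{w_1},\dots,A_{w_r})\in\mathcal S,\qquad \sigma(\mathcal S)\subseteq\mathcal S,\qquad 0\notin\overline{\mathcal S}.$$

If $\rho(\mathcal A)<1$, the iterates of the initial tuple tend to $0$, so no certificate exists. The existence of a certificate is semidecidable. We enumerate the words, the substitution and the shape of a formula for $\mathcal S$, and apply Tarski's procedure with the coefficients quantified existentially.

Our procedure runs this search in parallel with a search for an $n$ such that all products of length $n$ have norm less than $1$. The second search succeeds exactly when $\rho(\mathcal A)<1$.

If $r(A_w)\ge1$ for some nonempty $w$, then $w$, the substitution $1\mapsto11$ and the set $\{X:r(X)\ge1\}$ form a certificate. This covers the case $\rho(\mathcal A)>1$. Theorem 2 therefore follows from the next statement.

**Proposition 4.** *Suppose that $\rho(\mathcal A)=1$, that every nonempty product has spectral radius less than $1$, and that $\mathcal A$ has an extremal sequence $\omega$ of linear complexity. Then $\mathcal A$ has a certificate.*

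The rest of the section proves this. Implied constants may depend on $\mathcal A$ and on any fixed graph, path or morphism. They never depend on positions, scales or small parameters.

### Reduction to rank one

**Lemma 5.** *There is a multiplicative polynomial map $\Phi$, defined on a real matrix algebra containing $\mathcal A$, with $\Phi(0)=0$ and with $B_a=\Phi(A_a)$ rational, for which the following holds. There are a uniformly recurrent word $\xi$ of linear complexity, bounded rows $x_t$ and columns $y_t$ with $x_ty_t=1$, and constants $0<\theta<1$ and $\varepsilon>0$ such that:*

1. *$B_{\xi[s,t)}=y_sx_t+O(\theta^{t-s})$;*
2. *if $\xi\langle s,n\rangle=\xi\langle t,n\rangle$, then $x_s-x_t$ and $y_s-y_t$ are $O(\theta^n)$;*
3. *if $\xi\langle s,n\rangle=\xi\langle t,n\rangle$ and $s\ne t$, then $|s-t|\ge\varepsilon n$.*

*Proof.* Choose a rational basis in which $\mathcal A$ is block triangular with diagonal blocks irreducible over $\mathbb Q$. Let $D_a$ be the block diagonal part of $A_a$. The family $(D_a)$ is completely reducible over $\mathbb R$, so its products are bounded.

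Let $\mathcal L$ be the set of words that occur infinitely often in $\omega$. Say that a family *decays* if its products over words of $\mathcal L$ tend to zero with the length. By submultiplicativity, such decay is exponential.

The family $\mathcal A$ does not decay, because $\omega$ is extremal. Neither does $(D_a)$. Indeed, each block of $A_u$ is a sum of polynomially many terms, each containing boundedly many off-diagonal blocks.

Let $\ell$ be maximal such that $B'_a=\wedge^\ell D_a$ does not decay, and choose a norm with $\|B'_a\|\le1$. The words $u\in\mathcal L$ with $\|B'_u\|=1$ form an infinite language closed under factors. Let $\xi$ be a uniformly recurrent word with all its factors in this language.

For a factor $u$ of $\xi$, the first $\ell$ singular values of $D_u$ are bounded above and below. The next one, if there is one, is $O(\theta^{|u|})$ for some $\theta<1$, by maximality of $\ell$. Hence $\|\wedge^2B'_u\|=O(\theta^{|u|})$, and Lemma 1 gives a trajectory $(x'_t,y'_t)$.

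Suppose that $\xi\langle s,n\rangle=\xi\langle t,n\rangle$. Then $y'_{s-n}x'_s=y'_{t-n}x'_t+O(\theta^n)$. Multiplying by $x'_{s-n}$ and comparing norms gives $x'_s=\pm x'_t+O(\theta^n)$. The same argument applies to $y'$. We remove the signs by putting
$$B_a=B'_a\otimes B'_a,\qquad x_t=x'_t\otimes x'_t,\qquad y_t=y'_t\otimes y'_t.$$
This defines $\Phi$ on block triangular matrices and proves (1) and (2).

For (3), let $s<t$ and $u=\xi[s,t)$. We have $x_s(I-B_u)=x_s-x_t=O(\theta^n)$, so $\det(I-B_u)=O(\theta^n)$. The eigenvalues of $B_u$ are products of eigenvalues of $A_u$, so this determinant is nonzero. Its denominator is at most exponential in $|u|$. Thus $|u|\ge\varepsilon n$. ∎

A certificate for $(B_a)$ pulls back under $\Phi$ to a certificate for $\mathcal A$. From now on we work with $(B_a)$.

### A graph at every scale

Graphs are finite, directed and strongly connected, and may have multiple edges. A *morphism* $\sigma:\Gamma'\to\Gamma$ sends vertices to vertices, and each edge to a path between the images of its endpoints. It is *proper* if:

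- each such path has at least three edges;
- the first edge of $\sigma(e)$ depends only on the source of $e$;
- the last edge of $\sigma(e)$ depends only on the target of $e$.

Compositions of proper morphisms are proper.

**Lemma 6.** *There are constants $L,M$, graphs $\Gamma_k$, and proper morphisms $\tau_k:\Gamma_{k+1}\to\Gamma_k$ with the following properties, where $n_k=M^k$.*

1. *After numbering vertices and edges, only finitely many different graphs and morphisms occur.*
2. *The vertices of $\Gamma_k$ are windows of radius $n_k$. Each edge $e$ from $v$ to $v'$ carries a word $w_e=\xi[s,t)$ with $\xi\langle s,n_k\rangle=v$, $\xi\langle t,n_k\rangle=v'$ and $n_k\le t-s\le Ln_k$.*
3. *The word of an edge $e$ of $\Gamma_{k+1}$ is the concatenation of the words along $\tau_k(e)$.*

*Proof.* Call a position *$n$-special* if its window of radius $n$ is right special. By Lemma 5(3), $\xi$ is not eventually periodic. So any $p(2n)+1$ consecutive positions include an $n$-special one. Choose an integer $L_0$ with $p(2n)+1\le(L_0-1)n$ for all $n\ge1$, and put $L=L_0+2$ and $M=2L_0+3$.

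By Cassaigne's theorem and Lemma 5(3), any $Ln$ consecutive positions include boundedly many $n$-special ones. A choice of next letter arises only at these positions. Hence:

$(*)$ a window of radius $n$ has boundedly many extensions by $Ln$ letters to the right.

We construct sets $W_k$ of windows of radius $n_k$, of bounded size. A position whose window lies in $W_k$ is a *$k$-cut*. We ensure that any $L_0n_k$ consecutive positions include a $k$-cut, and that every $(k+1)$-cut is a $k$-cut.

Let $W_0$ consist of the right special windows of radius $1$. Given $W_k$, let $n=n_{k+1}$. For each $n$-special position $t$, take the first $k$-cut $t'\ge t$ and put $\xi\langle t',n\rangle$ into $W_{k+1}$. The offset $t'-t$ is less than $n$ and is determined by $\xi\langle t,n\rangle$. So $(*)$ bounds $|W_{k+1}|$ independently of $k$, and the two properties of cuts follow.

The vertex set of $\Gamma_k$ is $W_k$. Its edges are the distinct factors $\xi[s-n_k,t+n_k)$, where $s,t$ are $k$-cuts with $n_k\le t-s\le Ln_k$. Their number is bounded, by $(*)$ and Lemma 5(3).

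Two $k$-cuts at distance at least $n_k$ are joined by a path. While the remaining distance exceeds $Ln_k$, jump to the first cut at least $n_k$ further on; then jump to the end. Since $\xi$ is uniformly recurrent, $\Gamma_k$ is strongly connected.

Finally, consider an edge of $\Gamma_{k+1}$ from $s$ to $t$. Let $s_1$ be the first $k$-cut with $s_1\ge s+n_k$, and $t_1$ the last with $t_1\le t-n_k$. Then $t_1-s_1\ge n_k$. Define the image of the edge by jumping from $s$ to $s_1$, proceeding to $t_1$ as above, and jumping to $t$. The first and last jumps are determined by the windows of radius $n_{k+1}$ at $s$ and $t$. So $\tau_k$ is proper. Its paths have at most $LM$ edges, which gives (1). ∎

### Flat tuples and traces

A *$\Gamma$-tuple* $X$ assigns a real matrix, of the same size as the $B_a$, to each edge of $\Gamma$. A morphism $\sigma:\Gamma'\to\Gamma$ turns it into a $\Gamma'$-tuple $\sigma X$. For a nonempty closed path $\gamma$, let $t_\gamma(X)=\operatorname{tr}X_\gamma$.

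By the theorem of Le Bruyn and Procesi [22], there are closed paths $\gamma_1,\dots,\gamma_N$ such that every $t_\gamma$ is a rational polynomial in the functions
$$z_i=t_{\gamma_i}-1.$$
Fix these paths and polynomials for each of our finitely many graphs. Let $E=\mathbf e_1\mathbf e_1^\top$. Evaluation at the tuple $(E,\dots,E)$ shows that the polynomial for $t_\gamma$ has constant term $1$.

A *change of bases* replaces $X_e$ by $G_v^{-1}X_eG_{v'}$ for each edge $e:v\to v'$. It preserves all $t_\gamma$. Call $X$ *$(\delta,\eta)$-flat* if, after a change of bases, each $X_e$ has its $(1,1)$-entry $\kappa_e$ within $\delta$ of $1$ and all other entries at most $\eta$ in absolute value. For $\delta,\eta\le1$ we then have
$$t_\gamma(X)=\kappa(\gamma)+O(\eta),\tag{1}$$
where $\kappa(\gamma)$ is the product of the $\kappa_e$ along $\gamma$. We abbreviate $(\delta,\delta)$-flat to *$\delta$-flat*.

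The $\Gamma_k$-tuple $X^{(k)}=(B_{w_e})_e$ is $O(\theta^{n_k})$-flat. To see this, choose a position $t$ with window $v$ for each vertex $v$. Let $G_v$ have first column $y_t$, followed by an orthonormal basis of $\ker x_t$, and apply Lemma 5(1,2). In particular,
$$t_\gamma(X^{(k)})=1+O(\theta^{n_k}).\tag{2}$$

Fix a root in each graph. For each vertex $v$, fix nonempty paths $\alpha_v$ from the root to $v$ and $\beta_v$ from $v$ to the root.

**Lemma 7.** *The following hold for sufficiently small $\delta$ and $\eta$.*

1. *If $X$ is $\delta$-flat and $\sigma$ is proper, then $\sigma X$ is $(O(\delta),O(\delta^2))$-flat.*
2. *If $X$ is $(\delta,\eta)$-flat and $z(X)=O(\eta)$, then $X$ is $O(\eta)$-flat.*

*Proof.* (1) Work in bases where $X_e=E+O(\delta)$. Then $X_e(I-E)X_{e'}=O(\delta^2)$. So for a path $e_1\cdots e_m$ with $m\ge3$,
$$X_{e_1}\cdots X_{e_m}=\kappa\,(X_{e_1}\mathbf e_1)(\mathbf e_1^\top X_{e_m})+O(\delta^2),\qquad\kappa=1+O(\delta).$$
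By properness, for an edge $v\to v'$ of $\Gamma'$ the column here is a vector $p_v$ depending only on $v$, and the row is a vector $q_{v'}$ depending only on $v'$. Change the basis at $v$ by a matrix $I+O(\delta)$ whose first column is $p_v$ and whose other columns span $\ker q_v$. The displayed main term becomes $(1+O(\delta))E$.

(2) Rescale the basis at $v$ by $\kappa(\alpha_v)^{-1}$. The $(1,1)$-entry of an edge $e:v\to v'$ becomes
$$\kappa(\alpha_ve\beta_{v'})/\kappa(\alpha_{v'}\beta_{v'}).$$
This is $1+O(\eta)$, by equation (1) and the hypothesis on $z(X)$. ∎

### An algebraic germ through the traces

Fix an idempotent ultrafilter $\mathcal U$ on the positive integers [16]. It is nonprincipal, and for every $S\in\mathcal U$ there are infinitely many $j$ with $\{k:k+j\in S\}\in\mathcal U$. "For most $k$" will mean for all $k$ in some member of $\mathcal U$.

By Lemma 6(1), for most $k$ the graph $\Gamma_k$ is one graph $\Gamma$. For each $j$, the composite morphism $\Gamma_{k+j}\to\Gamma_k$ is, for most $k$, one morphism $\sigma_j:\Gamma^{(j)}\to\Gamma$.

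The rational points $P_k=z(X^{(k)})$ tend to $0$. Define a prime ideal of $\mathcal O$ by
$$\mathfrak p=\{f\in\mathcal O:f(P_k)=0\text{ for most }k\},$$
and define
$$\nu(f)=\lim_{\mathcal U}\frac{-\log|f(P_k)|}{n_k}\in[0,\infty].$$
Then $\nu(fg)=\nu(f)+\nu(g)$ and $\nu(f+g)\ge\min(\nu(f),\nu(g))$.

By (2), $\nu(z_i)\ge c$, where $c=\log(1/\theta)$. Consequently $\nu$ extends to $\mathbb Q[[z]]$ as the limit of its values on truncations. The extension has the same two properties, and $\nu\ge cn$ on $\mathfrak m^n$.

**Lemma 8.** *A formal series $f$ has $\nu(f)=\infty$ if and only if $f\in\mathfrak p\mathbb Q[[z]]$.*

*Proof.* The series with $\nu=\infty$ form a prime ideal $\mathfrak q\supseteq\mathfrak p\mathbb Q[[z]]$. Let $I=\mathfrak p\cap\mathbb Q[z]$ and $h=\dim\mathbb Q[z]/I$. By (P1), $\mathfrak p\mathbb Q[[z]]$ is prime. It contains $I$, so its quotient ring has dimension at most $h$. It therefore suffices to show that $\dim\mathbb Q[[z]]/\mathfrak q\ge h$.

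The coordinates of $P_k$ have a common denominator of size $e^{O(n_k)}$. Hence there is a constant $C$ such that every polynomial $g\notin I$ of degree at most $D$ satisfies $\nu(g)\le CD$.

It follows that the polynomials of degree at most $D$, taken modulo $I$, inject into $\mathbb Q[[z]]/(\mathfrak q+\mathfrak m^n)$ whenever $cn>CD$. They form a vector space of dimension at least $D^h/h!$. So the Hilbert–Samuel function of $\mathbb Q[[z]]/\mathfrak q$ grows at least as fast as a positive multiple of $n^h$, as required. ∎

Let $\mathfrak s\subseteq\mathcal O$ be the ideal generated by the polynomials $t_{\gamma\gamma'}-t_\gamma t_{\gamma'}$, where $\gamma,\gamma'$ are closed paths at the same vertex of $\Gamma$. Finitely many of these generate it. By (1), they are $O(\eta)$ on $(\delta,\eta)$-flat tuples.

**Lemma 9.** *For all sufficiently large $j$, every closed path $\gamma$ of $\Gamma^{(j)}$ satisfies $t_{\sigma_j(\gamma)}-1\in\mathfrak p+\mathfrak s$.*

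*Proof.* Work in the complete local ring $R=\mathbb Q[[z]]/(\mathfrak p+\mathfrak s)\mathbb Q[[z]]$. There $\log t_\gamma$ is invariant under cyclic shifts of $\gamma$, and is additive on closed paths at a common vertex. For an edge $e:v\to v'$, put
$$\lambda(e)=\log t_{\alpha_ve\beta_{v'}}-\log t_{\alpha_{v'}\beta_{v'}}.$$
Concatenate the paths $\alpha_ve\beta_{v'}$ along a closed path $\gamma$, and then remove the inserted loops $\beta_v\alpha_v$. This shows that $\log t_\gamma$ is the sum of the $\lambda(e)$ along $\gamma$. In other words, $\log t_\gamma=\lambda([\gamma])$, where $[\gamma]$ is the vector of edge counts and $\lambda$ is extended $\mathbb Q$-linearly.

Let $\Lambda_j$ be the rational span of the vectors $[\sigma_j(\gamma)]$. These spaces decrease with $j$, so they eventually equal one space $\Lambda$.

For most $k$ we have $t_{\sigma_j(\gamma)}(X^{(k)})=t_\gamma(X^{(k+j)})$. By (2),
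$$\nu(t_{\sigma_j(\gamma)}-1)\ge cM^j$$
for every $\gamma$. By Lemma 8, the ideals $\{\nu\ge cM^j\}$ of $\mathbb Q[[z]]/\mathfrak p\mathbb Q[[z]]$ have zero intersection. By (P2), they eventually lie in any prescribed $\mathfrak m^n$.

Thus $\lambda(\Lambda)\subseteq\mathfrak m^nR$ for every $n$, and so $\lambda(\Lambda)=0$. When $\Lambda_j=\Lambda$, this gives $t_{\sigma_j(\gamma)}=1$ in $R$. Contracting from $\mathbb Q[[z]]$ to $\mathcal O$ finishes the proof. ∎

### The certificate

Let $f_1,\dots,f_l$ generate $\mathfrak p$. The set
$$S=\{k:\Gamma_k=\Gamma\text{ and }f_1(P_k)=\dots=f_l(P_k)=0\}$$
belongs to $\mathcal U$. Choose $j$, large enough for Lemma 9, such that $k+j\in S$ for most $k$. Then $\sigma=\sigma_j$ is a proper morphism from $\Gamma$ to itself.

Let $F$ be the polynomial map with components $F_i=t_{\sigma(\gamma_i)}-1$. Then $F(0)=0$ and $z(\sigma X)=F(z(X))$. For most $k$ we have $F(P_k)=P_{k+j}$. Together with Lemma 9, this gives
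$$f_i\circ F\in\mathfrak p,\qquad F_i\in\mathfrak p+\mathfrak s.\tag{3}$$
These finitely many memberships are identities between convergent series, valid on some neighbourhood of $0$.

For small $\delta>0$, define the semialgebraic set
$$\mathcal S=\{X:X\text{ is }\delta\text{-flat and }f_i(z(X))=0\text{ for all }i\}.$$
It contains $X^{(k)}$ for most $k$. Its closure does not contain $0$, because $t_{\gamma_1}$ is close to $1$ on $\mathcal S$.

It remains to check that $\sigma^2(\mathcal S)\subseteq\mathcal S$. Let $X\in\mathcal S$. By Lemma 7(1), both $\sigma X$ and $\sigma^2X$ are $(O(\delta),O(\delta^2))$-flat. For small $\delta$, the identities (3) therefore apply at $z(X)$ and at $z(\sigma X)$.

The first part of (3) shows that all $f_i$ vanish at $z(\sigma X)$ and at $z(\sigma^2X)$. The generators of $\mathfrak s$ are $O(\delta^2)$ at $\sigma X$. So the second part of (3) gives $z(\sigma^2X)=O(\delta^2)$. By Lemma 7(2), $\sigma^2X$ is $O(\delta^2)$-flat, and hence $\delta$-flat when $\delta$ is small enough.

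Thus the edge words of a suitable $\Gamma_k$, the substitution $\sigma^2$ and the set $\mathcal S$ form a certificate. This proves Proposition 4 and Theorem 2. ∎

## 4 The Stability Problem in Dimension Two

Call a family $\mathcal A$ of real $2\times2$ matrices *critical* if $\rho(\mathcal A)=1$ and every nonempty product has spectral radius less than $1$. The procedure of Theorem 2 halts on every rational family that is not critical.

A critical family is irreducible, since the joint spectral radius of a triangular family is attained by a generator. It therefore has an *extremal norm*, meaning a norm with $\|A_a\|\le1$ for all $a$. Moreover $|\det A_a|<1$ for all $a$, so the estimate of Lemma 1 applies to every trajectory.

**Definition 10.** The *state* of a trajectory at time $t$ is $(x_t,y_t)$. An extremal norm has a *tangency* if two trajectories have the same state at time $0$ but different pairs of letters $(\xi_{-1},\xi_0)$.

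**Proposition 11.** *A critical family with an extremal norm without tangencies has an extremal sequence of linear complexity.*

*Proof.* Since $\rho=1$, there are arbitrarily long products of norm $1$. Hence there is a trajectory over a uniformly recurrent word $\xi$.

No singular matrix occurs along $\xi$. Otherwise, the vectors $x_t$ immediately after two of its occurrences would agree up to sign, and some product would have eigenvalue $\pm1$.

Let $Z$ be the compact set of states of trajectories that use only invertible generators. There are no tangencies, so a state in $Z$ determines its next and previous letters. Let $D_a$ and $R_a$ be the sets of states whose next letter, respectively previous letter, is $a$. Each of these two families partitions $Z$ into compact sets. The time shift is a homeomorphism $T:Z\to Z$, which maps $D_a$ onto $R_a$ by
$$(x,y)\mapsto(xA_a,\,A_a^{-1}y).$$

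All states lie on the topological circle of pairs consisting of a boundary point $x$ of the unit ball and a supporting functional $y$ at $x$. By convexity, the cyclic order on this circle is the order of the directions of $x$, with ties broken by the direction of $y$ in the half-plane $xy>0$. The displayed map preserves both orientations or reverses both. So $T$ preserves or reverses cyclic order on each $D_a$.

We may assume that at least two of the $D_a$ are nonempty. Call the intersection of $Z$ with an arc an *interval*. Finitely many disjoint compact subsets of a circle can be separated by finitely many points. So every $D_a$ and every $R_a$ is a finite union of intervals.

An interval inside $D_a$ is mapped onto the intersection of $R_a$ with an arc, which is a finite union of intervals. After subdividing, we obtain $K$ points outside $Z$ that cut $Z$ into intervals with the following property: each lies in one $D_a$ and is mapped monotonically onto an interval.

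By induction on $n$, the set $Z$ has a partition into at most $K(n+1)$ sets such that the next $n$ letters are constant on each set and $T^n$ maps each set onto an interval. For the induction step, these image intervals are disjoint. Cutting them at the $K$ points creates at most $K$ further intervals, and $T$ maps each resulting interval onto an interval.

Hence $\xi$ has at most $K(n+1)$ factors of length $n$. Its right half is extremal. ∎

**Definition 12.** A family of invertible $2\times2$ matrices is *non-overlapping* if there are a closed set $\mathcal C$ of row directions and a closed set $\mathcal D$ of column directions, each with at least two elements, such that:

- the sets $\mathcal CA_a$ are pairwise disjoint subsets of $\mathcal C$;
- the sets $A_a\mathcal D$ are pairwise disjoint subsets of $\mathcal D$.

For example, a family of invertible nonnegative matrices is non-overlapping if the cones spanned by the rows of different generators meet only at $0$, and the same holds for the columns.

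**Proposition 13.** *An extremal norm of a critical non-overlapping family has no tangencies.*

*Proof.* Consider a trajectory, and fix independent rows $v,v'$ with directions in $\mathcal C$. For each $s$, one of $|vy_s|$ and $|v'y_s|$ is at least a fixed positive constant. By Lemma 1, as $s\to-\infty$, the image of that row under $A_{\xi[s,t)}$ converges in direction to $x_t$. So the direction of every $x_t$ lies in $\mathcal C$.

The direction of $x_0$ then lies in $\mathcal CA_{\xi_{-1}}$, and this determines $\xi_{-1}$. Symmetrically, $y_0$ determines $\xi_0$. ∎

Theorem 2 and the two propositions give the following.

**Theorem 14.** *The procedure of Theorem 2 decides stability for every finite family of rational $2\times2$ matrices, except possibly critical families all of whose extremal norms have a tangency. In particular, the Stability Problem is decidable for non-overlapping families.*

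The non-overlapping condition is invariant under scaling. So for these families we can also decide whether $\rho(\mathcal A)<c$, for any positive rational $c$.

## 5 The Invariant Problem for Context-Free Languages

In this section a bar denotes Zariski closure over $\mathbb C$. Fix finitely many multilinear maps $f:(\mathbb Q^d)^m\to\mathbb Q^d$, where the arity $m\ge0$ may vary. Maps of arity $0$ are constants. Let $\mathcal V$ be the set of values of all terms built from these maps.

The *index*, or Strahler number, of a constant is $0$. The index of any other term is the largest index of its immediate subterms, plus one if that maximum is attained more than once. Let $\mathcal V_j$ be the set of values of terms of index at most $j$.

Fixing all but one argument of an operation to be values of terms gives a linear map. Let $\mathcal M$ be the monoid generated by these maps. Let $\mathcal M_j$ be the submonoid obtained by using only fixed arguments from $\mathcal V_j$. Then $\mathcal M$ is the increasing union of the $\mathcal M_j$.

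**Lemma 15.** *An increasing sequence of closed subgroups $H_j\le\mathrm{GL}_r(\mathbb C)$, each with a dense set of rational points, is eventually constant.*

*Proof.* The dimensions stabilise, so eventually the $H_j$ have a common identity component $H^0$. It is defined over $\mathbb Q$ and is normal in the closure $H$ of their union. Choose a representation of $H$ over $\mathbb Q$ with kernel $H^0$. Every component of $H_j$ contains a rational point, so $H_j/H^0$ embeds in a fixed group $\mathrm{GL}_n(\mathbb Q)$. By Minkowski's theorem, the finite subgroups of that group have bounded order. ∎

**Proposition 16.** *There are $j$ and $N$ with the following property. In every product $m_1\cdots m_N$ of elements of $\mathcal M$, some nonempty block of consecutive factors can be replaced by an element of $\overline{\mathcal M_j}$ without changing the product.*

*Proof.* If $a$ has rank $r\ge1$, write $\wedge^ra=p(a)q(a)$, a column times a row. For $a,b$ of rank $r$, the product $aub$ has rank $r$ if and only if
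$$q(a)\,(\wedge^ru)\,p(b)\ne0.\tag{4}$$

Call $g\in\mathcal M$ *stable* if $g^2$ has the same rank as $g$. For stable $g,g'$ of rank $r$, write $g\preceq g'$ if $gug'$ has rank $r$ for some $u\in\mathcal M$. By (4), this is a preorder.

List representatives $g_i$ of distinct equivalence classes in an order compatible with $\preceq$. The matrix $(q(g_i)p(g_{i'}))$ is then triangular with nonzero diagonal. So there are at most $\binom dr$ classes of rank $r$. The zero matrix, if present, forms one more class.

For each nonzero class fix a representative $g$, of rank $r$. Let $H(g)$ be the closure in $\mathrm{GL}(\operatorname{im}g)$ of the restrictions of those maps $gmg$, with $m\in\mathcal M$, that have rank $r$. These restrictions form a semigroup, so $H(g)$ is a group. When $g\in\mathcal M_j$, define $H_j(g)$ in the same way using $\mathcal M_j$.

Using Lemma 15, choose $j$ so large that:

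- $\mathcal M_j$ contains all the representatives;
- $H_j(g)=H(g)$ for each of them;
- $\wedge^r\mathcal M_j$ and $\wedge^r\mathcal M$ have the same linear span for every $r$.

*Claim.* Let $a,b$ be stable elements of the same class, of rank $r$. If $m\in\mathcal M$ and $amb$ has rank $r$, then $amb\in a\overline{\mathcal M_j}b$.

This is clear for $r=0$. Otherwise let $g$ represent the class. Choose $u,v,u',v'$ such that $aug$, $gvb$, $gu'a$ and $bv'g$ have rank $r$. By (4) and the condition on spans, we can take $u,v\in\mathcal M_j$.

The map $aug$ sends $\operatorname{im}g$ isomorphically onto $\operatorname{im}a$. The map $gvb$ has kernel $\ker b$ and image $\operatorname{im}g$. Hence
$$amb=(aug)\,h\,(gvb)$$
for a unique $h\in\mathrm{GL}(\operatorname{im}g)$. It follows that
$$gu'ambv'g=(gu'aug)\,h\,(gvbv'g).$$
By (4), the left side and both bracketed factors have rank $r$. Their restrictions lie in $H(g)$, so $h\in H(g)=H_j(g)$. Therefore $ghg\in\overline{\mathcal M_j}$, and $amb=a(ughgv)b$ proves the claim.

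Now colour each pair $0\le s<t\le N$ by the rank of $m_{s+1}\cdots m_t$, together with its class if it is stable. There are finitely many colours. For large $N$, Ramsey's theorem gives consecutive blocks $c_1,\dots,c_n$, with $n=2^d+2$, such that all products $c_i\cdots c_{i'}$ have the same colour. Let $r$ be their rank.

Suppose these products were not stable. Then $q(c_i)p(c_{i+1})\ne0$, while $q(c_{i'})p(c_i)=0$ for $i\le i'$. The vectors $p(c_2),\dots,p(c_n)$ would be linearly independent, which is impossible in dimension $\binom dr$. So the products are stable, and the claim applies to $c_1c_2c_3$. ∎

**Proposition 17.** *With $j$ and $N$ as above, $\overline{\mathcal V}=\overline{\mathcal V_{j+N}}$.*

*Proof.* Call a node of a term *heavy* if at least two of its children have index greater than $j$. We show that the value of every term lies in $\overline{\mathcal V_{j+N}}$, by induction on its number of heavy nodes.

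Above $j+1$, the index can increase only at heavy nodes. So if every path from the root contains fewer than $N$ heavy nodes, the term has index at most $j+N$.

Otherwise, take $N$ heavy nodes on one path, and end the path at a child of the last one that has index greater than $j$. Cutting at these nodes writes the value as
$$m_0m_1\cdots m_Nx.$$
Here $x$ is the value of that child, and each of $m_1,\dots,m_N$ comes from a portion of the path containing a heavy node. Proposition 16 replaces a nonempty block of $m_1,\dots,m_N$ by some $m'\in\overline{\mathcal M_j}$.

If we insert an element of $\mathcal M_j$ in place of that block, we obtain a term with fewer heavy nodes. Indeed, the inserted part has none. No node above it becomes heavy, since its child on the path already had index greater than $j$.

By induction, the values of all these terms lie in $\overline{\mathcal V_{j+N}}$. The value depends linearly on the inserted map, so the same holds for the value obtained from $m'$. ∎

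We use the following theorem of [17]: given a constructible set of matrices defined over the algebraic numbers, one can compute the Zariski closure of the semigroup it generates.

**Theorem 18.** *Given finitely many multilinear operations on $\mathbb Q^d$, including constants, one can compute the Zariski closure of the set of values of all terms.*

*Proof.* A term has index at most $j+1$ exactly when it has a path from the root to a constant along which all side subterms have index at most $j$. Thus $\mathcal V_{j+1}$ is the set of images of the constants under $\mathcal M_j$. Similarly, $\mathcal V_0$ is the set of their images under the monoid generated by the unary operations.

Given $\overline{\mathcal V_j}$, the maps obtained by fixing all but one argument in $\overline{\mathcal V_j}$ form a computable constructible set. The monoid they generate has closure $\overline{\mathcal M_j}$. So the cited theorem and elimination compute $\overline{\mathcal V_0},\overline{\mathcal V_1},\dots$ in turn.

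We stop when $\overline{\mathcal V_{j+1}}=\overline{\mathcal V_j}$. At that point $\overline{\mathcal V_j}$ is closed under all the operations, so it equals $\overline{\mathcal V}$. By Proposition 17, this eventually happens. ∎

**Corollary 19.** *The Invariant Problem is solvable for context-free languages.*

*Proof.* Let the matrices have size $d$, and take a grammar for the language, with start symbol $S$. Form the direct sum of copies of $\mathbb Q\oplus\mathbb Q^{d\times d}$, one for each nonterminal.

A rule $X\to u_0Y_1u_1\cdots Y_mu_m$ defines a multilinear operation as follows. From its $i$th argument it reads the component $(c_i,Z_i)$ belonging to $Y_i$. It returns
$$(c_1\cdots c_m,\ A_{u_0}Z_1A_{u_1}\cdots Z_mA_{u_m})$$
in the component of $X$, and zero in the other components.

A term that is not a derivation tree evaluates to zero. A derivation of $w$ from $X$ evaluates to $(1,A_w)$ in the component of $X$. So we apply Theorem 18 and intersect the result with the hyperplane on which the scalar coordinate of $S$ equals $1$. ∎

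Consider an affine program with recursive procedures acting on global variables. The executions that reach a given location form a context-free language, and affine assignments become linear after adding a constant coordinate. Corollary 19 therefore computes all polynomial equations that hold at each location.
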